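# Uniqueness of positive solutions of the semiclassical Schrödinger equation for convex potentials and convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\varepsilon^2\Delta u+Vu=u^p$ has exactly one positive solution for small $\varepsilon$ when $V$ is a convex trapping potential. The same holds for the Dirichlet problem with $V\equiv1$ on every bounded convex domain. The dimension $N\ge2$ and the subcritical exponent are arbitrary. We assume no energy bound or concentration property of the solutions, and no symmetry, smoothness or nondegeneracy of the potential or the domain.

## 1. Introduction

Let $N\ge2$ and $1<p<\frac{N+2}{N-2}$ (any $p>1$ if $N=2$). We consider
$$-\varepsilon^2\Delta u+V(x)u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u\in C^2(\Omega)\cap C_0(\Omega).\tag{1}$$
Here $C_0(\Omega)$ is the space of continuous functions vanishing on $\partial\Omega$ and at infinity. In the settings below, positive $H^1_0$ solutions belong to this class.

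**Theorem.** *Assume one of the following.*

*(A) $\Omega=\mathbb R^N$, and $V$ is positive and convex, with $V\ge c|x|^2$ and $|\nabla V|\le CV$ a.e. for some $c,C>0$.*

*(B) $\Omega$ is a bounded convex domain and $V\equiv1$.*

*Then there is $\varepsilon_0>0$ such that (1) has exactly one solution for each $0<\varepsilon<\varepsilon_0$. This solution is nondegenerate and has Morse index one.*

The two inequalities in (A) restrict $V$ only at infinity. Its minimum may be conical, anisotropic, flat to infinite order, or attained on an arbitrary compact convex set. By scaling, case (B) reads as follows.

**Corollary.** *On every bounded convex domain in $\mathbb R^N$, the Dirichlet problem for $-\Delta u+\lambda u=u^p$ has exactly one positive solution for all large $\lambda$.*

### Previous results

*Potentials.* Without symmetry, the known semiclassical uniqueness theorems are local. They compare solutions that are assumed to consist of a fixed number of spikes at given points.

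- Grossi [13] and Cao–Heinz [5] treated nondegenerate critical points.
- Cao–Li–Luo [6] treated points where $V=V(a_j)+b_j|x-a_j|^m+O(|x-a_j|^{m+1})$.
- Other finite-order degeneracies, including non-isolated critical points, are treated in [13, 17].
- Kang–Wei [14] excluded clusters of a fixed number of spikes at a nondegenerate minimum.

These results do not count all positive solutions. In general there are others: clusters at maxima [14], and solutions of unbounded rescaled energy that concentrate on spheres [1].

*Domains.* Dancer [8] conjectured uniqueness for $-\Delta u=u^p$ on convex domains. The planar case was recently proved by Chen–Luo–Peng–Zhong–Zhou [7] and Bartolucci–Cosentino–Dutta–Thizy [2], using two-dimensional methods. The case $N\ge3$ is open. For $-\Delta u+\lambda u=u^p$ with $\lambda$ large, Dancer [9] proved uniqueness on domains that are symmetric and convex in $N$ orthogonal directions. See [10] for a recent account.

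### What is new

The Theorem replaces local uniqueness by uniqueness among all positive solutions, and it needs no expansion of $V$. For convex domains it removes the symmetry assumption from [9]. To our knowledge both statements are new in every dimension $N\ge2$. The threshold $\varepsilon_0$ is not effective, and we do not address $\lambda=0$.

The proof has three parts.

1. The exact force on a single spike points towards a unique equilibrium, however degenerate the well is (§3).
2. We move planes in all directions at once and tilt the critical plane. This shows that the outermost part of an arbitrary solution is a single spike (§4).
3. Any other part of the solution pulls that spike inward, so the potential would have to push it outward (§5). This contradicts the first part.

Moving planes [11], Kelvin inversion [16] and Lyapunov–Schmidt reduction are classical. The use of all directions at once is related to the "heart" of a convex body [4].

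## 2. Preliminaries

Normalize $\min V=1$ and put $D=\Omega/\varepsilon$, $a(x)=V(\varepsilon x)$ and $A=-\Delta+a$. Problem (1) becomes
$$Au=u^p,\qquad 0<u\in C_0(D).\tag{2}$$
Here $a\ge1$ is convex and $|\nabla a|\le C\varepsilon a$. Let $G=A^{-1}$ with zero boundary values.

We argue along sequences $\varepsilon\to0$ and pass to subsequences freely. Constants $c,C>0$ do not depend on $\varepsilon$. In case (A), distances to $\partial D$ are infinite. Fix
$$b=\min\{1,p-1\},\qquad\kappa=b/8.$$
If $r$ is the distance to a point and $\vartheta>0$, we have the barrier inequality
$$Ae^{-\vartheta r}\ge\big(1-\vartheta^2+\vartheta(N-1)/r\big)e^{-\vartheta r}.\tag{3}$$

We use four known results.

**(F1)** [11, 15] Every positive solution of $-\Delta w+\mu w=w^p$ in $\mathbb R^N$ that tends to zero is a translate of one radially decreasing function $U_\mu$. At infinity, $U_\mu\asymp|U_\mu'|\asymp r^{-(N-1)/2}e^{-\sqrt\mu r}$. The bounded kernel of $L_\mu=-\Delta+\mu-pU_\mu^{p-1}$ is spanned by the $\partial_iU_\mu$. We write $U=U_1$.

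**(F2)** [12] The equation $-\Delta w=w^p$ has no positive solution in $\mathbb R^N$.

**(F3)** [3, Theorem 1.2] Let $O=\{x_N>g(x')\}$, with $g$ Lipschitz and bounded below. Let $f$ be locally Lipschitz with $f(0)\ge0$. Then every bounded Lipschitz positive solution of $-\Delta w=f(w)$ in $O$ that vanishes on $\partial O$ satisfies $\partial_Nw>0$.

**(F4)** [18, Chapter 3] On a bounded convex domain, if $v\in H^1_0$ and $\Delta v\in L^2$, then $v\in H^2$ and $\int|D^2v|^2\le\int(\Delta v)^2$.

Fix a radially nonincreasing $\zeta\in C_c^\infty(B_1)$, $\zeta\not\equiv0$, and write $\zeta_z=\zeta(\cdot-z)$. Testing with $\nabla U_\mu$ and using (F1) gives
$$L_\mu\phi=\gamma\cdot\nabla\zeta,\quad\int\phi\nabla\zeta=0\quad\Longrightarrow\quad\phi=0,\ \gamma=0\tag{4}$$
for bounded $\phi$. By local elliptic estimates, (4) also holds for $\phi$ in $L^1$ or $L^2$.

For a solution $u$ of (2), define the compact set
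$$K=\{x\in D:\ pu^{p-1}\ge\kappa a/2\}.$$
It contains the maximum points of $u$.

**Lemma 1.** *(a) Let $O$ be $\mathbb R^N$ or a Lipschitz epigraph. No bounded Lipschitz positive solution of $-\Delta w+w=w^p$ in $O$, vanishing on $\partial O$, has a nowhere vanishing directional derivative.*

*(b) As $\varepsilon\to0$, solutions of (2) satisfy $u^{p-1}\le Ca$ and $\operatorname{dist}(K,\partial D)\to\infty$. In case (B) they are uniformly Lipschitz.*

*Proof.* (a) Otherwise the linearized operator has a positive solution, so its quadratic form is nonnegative. Test the form on $w\varphi$ and the equation on $w\varphi^2$, where $\varphi=e^{-t|x|}$. This gives
$$(p-1)\int w^{p+1}\varphi^2\le t^2\int w^2\varphi^2,\qquad(1-t^2)\int w^2\varphi^2\le\int w^{p+1}\varphi^2.$$
These inequalities are incompatible for small $t$.

(b) We begin with two remarks on case (B). First, on a convex domain, $-\Delta w+w\le C$ with zero boundary values implies $w\le C(1-e^{-\operatorname{dist}(\cdot,\partial D)})$, by comparison in supporting half-spaces. So uniformly bounded solutions, and their blow-ups, are uniformly Lipschitz.

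Second, every blow-up limit $O$ of $\Omega$ is convex and contains an open cone. If $O\ne\mathbb R^N$, then by separation the interior of its recession cone meets the relative interior of the dual cone. In any such direction, $O$ is a Lipschitz epigraph bounded below.

Now suppose $\max u^{p-1}/a\to\infty$. Rescaling at a maximum point gives a bounded positive Dirichlet solution of $-\Delta w=w^p$, either in $\mathbb R^N$ or in such an epigraph. In the second case $w$ is monotone by (F3), and its upward translates converge to a positive entire solution. Both cases contradict (F2).

If $\operatorname{dist}(K,\partial D)$ stayed bounded, translates of $u$ would converge to a positive solution in such an epigraph. This contradicts (F3) and (a). ∎

Consequently, if $x\in K$ and $\mu/a(x)\to1$, the functions $\mu^{-1/(p-1)}u(x+\cdot/\sqrt\mu)$ converge in $C^2_{\rm loc}$ to a bounded positive entire solution $w$ of $-\Delta w+w=w^p$. We call $w$ a *profile*. By the maximum principle, the open set $K_w=\{pw^{p-1}>\kappa/2\}$ is not empty.

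We also need a quantitative Hopf lemma. Write $B_T^+=B_T\cap\{x_N>0\}$.

**Lemma 2.** *Let $F\in C^2(\overline{B_{2T}^+})$ vanish on $\{x_N=0\}$. Suppose $F\ge-\eta$ and $-\Delta F+2F\ge g-\eta$, with $g,\eta\ge0$. Suppose also that the continuous extension of $F/x_N$ is nonpositive somewhere in $\overline{B_T^+}$. Then $\int_{B_T^+}g\,x_N\le C_T\eta$.*

*Proof.* The Green function of $-\Delta+2$ on $B_{2T}^+$ is at least $c\,x_Ny_N$ on $B_T^+\times B_T^+$. Hence $F(x)\ge x_N\big(c\int_{B_T^+}g\,y_N\,dy-C\eta\big)$ on $B_T^+$. ∎

## 3. The force on one spike

Define the open convex set
$$\mathcal Z=\{z\in D:\ a(z)<2,\ \operatorname{dist}(z,\partial D)>\varepsilon^{-1/2}\},$$
and put $U^z=U_{a(z)}(\cdot-z)$.

**Lemma 3.** *There is $\delta>0$ such that, for small $\varepsilon$ and all $z\in\mathcal Z$, the problem*
$$Av=v_+^p+\gamma\cdot\nabla\zeta_z,\qquad\int v\nabla\zeta_z=0\tag{5}$$
*has exactly one solution $(v_z,\gamma_z)\in C_0(D)\times\mathbb R^N$ with $\|v_z-U^z\|_\infty+|\gamma_z|\le\delta$. This solution is $C^1$ in $z$, the linearization of (5) at it is invertible, $v_z>0$, and*
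$$|\gamma_z|\le C\varepsilon,\qquad|v_z-U^z|\le C\varepsilon e^{-(1-\kappa)|x-z|}.\tag{6}$$

*Proof.* Put $\bar U=G\big((U^z)^p\big)$. Since $|a(x)-a(z)|\le C\varepsilon|x-z|e^{C\varepsilon|x-z|}$, the maximum principle gives $\|\bar U-U^z\|_\infty\le C\varepsilon$. So the map
$$(v,\gamma)\mapsto\Big(v-G(v_+^p+\gamma\cdot\nabla\zeta_z),\ \int v\nabla\zeta_z\Big)$$
is $O(\varepsilon)$ at $(\bar U,0)$. It is $C^1$, also in $z$, and its derivative in $(v,\gamma)$ is uniformly Hölder continuous on bounded sets.

The derivative at $(\bar U,0)$ is a compact perturbation of the identity. We claim that its inverse is uniformly bounded. Otherwise there are pairs $(\phi,\gamma)$ of norm one whose images tend to zero. Their local limits around $z$ vanish by (4). Then $\bar U^{p-1}\phi\to0$ uniformly and $\gamma\to0$, so $\phi\to0$ uniformly, a contradiction.

The inverse and implicit function theorems now give the solution, within $C\varepsilon$ of $(\bar U,0)$. It is positive on $B_1(z)$, hence everywhere by the maximum principle. The weighted bound follows from (3), applied outside a fixed ball beyond which $p\max(v_z,U^z)^{p-1}\le\kappa$. ∎

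Define
$$\Phi(z)=-\int(\gamma_z\cdot\nabla\zeta_z)\nabla v_z.$$
One may think of $-\Phi(z)$ as the force on a spike held at $z$. Integration by parts and (6) give
$$\Phi(z)=-m\gamma_z+O(\varepsilon|\gamma_z|),\qquad m=\int\partial_1\zeta\,\partial_1U_{a(z)}\in[c,C].\tag{7}$$

**Proposition 4.** *For small $\varepsilon$, if $z\in\mathcal Z$, $|e|=1$ and $e\cdot\Phi(z)=0$, then $\partial_e(e\cdot\Phi)(z)>0$.*

*Proof.* Write $v=v_z$ and $v_e=e\cdot\nabla_xv$, and let a dot denote $e\cdot\nabla_z$. Let $L=A-pv^{p-1}$, and let $Q$ be its bilinear form. Differentiating (5) in $x$ and in $z$ shows that $h=\dot v+v_e$ satisfies
$$Lh=\dot\gamma\cdot\nabla\zeta_z-(\partial_ea)v,\qquad\int h\nabla\zeta_z=0.$$
If $h\neq0$, normalize it in $L^2$ and pass to a local limit; $\dot\gamma$ is controlled by testing with $\nabla\zeta_z$. By (4),
$$\|(\partial_ea)v\|_2=o(\|h\|_2)\quad\Longrightarrow\quad\int v^{p-1}h^2=o(\|h\|_2^2)\quad\Longrightarrow\quad Q(h,h)\ge\tfrac12\|h\|_2^2.\tag{8}$$

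**Case (B).** We have $v\in H^2$ by (F4), and $\dot v,\Delta v\in H_0^1$. Differentiate $e\cdot\Phi=\int(\gamma\cdot\nabla\partial_e\zeta_z)v$ and use $Lv_e=\gamma\cdot\nabla\partial_e\zeta_z$:
$$\begin{aligned}\partial_e(e\cdot\Phi)&=-\int(\dot\gamma\cdot\nabla\zeta_z)v_e+\int(\dot v+v_e)Lv_e\\&=Q(h,\dot v)+Q(v_e,\dot v)+\int v_eLv_e\\&=Q(h,h)+\int\big(v_{ee}\Delta v-|\nabla v_e|^2\big).\end{aligned}$$
Take $e=e_N$. The last integrand is $\sum_{j<N}(v_{jj}v_{NN}-v_{jN}^2)$. Each summand has nonnegative integral, by (F4) on the convex planar slices of $D$ parallel to $e_j$ and $e_N$.

By (8), it remains to show $h\ne0$. Slide a ball contained in $D$ in the direction $e$ until it touches $\partial D$, at a point $x_1$. Its outer normal there has positive scalar product with $e$, so Hopf's lemma gives $\liminf_{t\downarrow0}v(x_1-te)/t>0$. If $h=0$, then $v_e=-\dot v\in C_0(D)$, so $v(x_1-te)=o(t)$. This is a contradiction.

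**Case (A).** All integrals below converge by exponential decay. Testing (5) with $v_e$ gives $e\cdot\Phi=\frac12\int(\partial_ea)v^2$. Since $Q(h,h)=-\int(\partial_ea)vh$, (8) implies $\|h\|_2\le C\|(\partial_ea)v\|_2$. Let $S=\int v^2\,\partial_{ee}a$, where $\partial_{ee}a$ is a nonnegative measure. Then
$$\partial_e(e\cdot\Phi)=\int(\partial_ea)v(h-v_e)\ge\tfrac12S-C\int(\partial_ea)^2v^2.\tag{9}$$

By coercivity, $\partial_{ee}V$ gives a fixed large ball a mass bounded below uniformly in $e$. Harnack's inequality therefore gives $S\ge e^{-C/\varepsilon}$. We claim that
$$\inf_{m_0\in\mathbb R}\int(\partial_ea-m_0)^2v^2\le C\varepsilon S.\tag{10}$$
The infimum is attained at $m_0=0$ because $e\cdot\Phi=0$. So (9) and (10) prove the proposition.

To prove (10), we may mollify $a$ while keeping $v$ fixed. Fix $T$ such that $\Delta(v^2)\ge v^2-C\mathbf 1_{B_T(z)}$. Let $g=\partial_ea-m_0$ have median zero on $B_T(z)$, and put
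$$X=\int g^2v^2,\qquad Y=\int|g||\nabla g|v^2.$$

The quantities $a$, $|\nabla a|$ and $\int_{B_1(x)}|D^2a|$ are at most $Ce^{C\varepsilon|x-z|}$. So for a large fixed $R$, the region $|x-z|>R/\varepsilon$ contributes at most $e^{-R/(2\varepsilon)}\le\varepsilon^2S$ to each integral below. On $B_{R/\varepsilon}(z)$ we have $|\nabla a|\le C\varepsilon$, and $|\nabla v|\le Cv$ by Harnack's inequality.

Multiply the inequality for $\Delta(v^2)$ by $g^2$ and integrate by parts. Together with the $L^1$ Poincaré inequality for $g|g|$ on $B_T(z)$, this gives
$$X\le CY+C\varepsilon^2S.$$
Convexity gives $|\nabla g|^2=|D^2a\,e|^2\le\Delta a\,\partial_{ee}a$. Hence
$$Y^2\le S\int g^2v^2\Delta a=-S\int\nabla a\cdot\nabla(g^2v^2)\le CS(\varepsilon X+\varepsilon Y+\varepsilon^2S).$$
These two inequalities give $X+Y\le C\varepsilon S$, which proves (10). ∎

## 4. The outermost part of a solution is a spike

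Call a sequence of points $o=o_\varepsilon\in D$ *admissible* if
$$a(o)\to1\qquad\text{and}\qquad\operatorname{dist}(o,\partial D)\ge c/\varepsilon.$$
Such sequences exist, and they eventually lie in $\mathcal Z$. In §§4–5 we fix one and translate it to the origin. Then $a(x)\ge c(1+\varepsilon|x|)^2$ on $D$.

Let $u=u_\varepsilon$ be arbitrary solutions of (2), extended by zero. Let $\sigma_{e,t}$ be the reflection in $\{x\cdot e=t\}$. Define $d\ge0$ as the least number such that
$$u(\sigma_{e,t}x)\ge u(x)\quad\text{whenever }|e|=1,\ x\in K,\ x\cdot e\ge t\ge d.\tag{11}$$
It exists by continuity and the compactness of $K$. Once a unit vector $e$ is chosen, we write
$$s=x\cdot e-d,\qquad H=\{s>0\},\qquad\sigma=\sigma_{e,d},\qquad F=u\circ\sigma-u.$$

**Proposition 5.** *We have $K\subset B_{d+C}$. If $d\to\infty$, then along a subsequence there are unit vectors $e$ such that:*

1. *$de$ is admissible, and in particular $d\le C/\varepsilon$ and $u\le C$;*
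2. *$u(de+\cdot)\to U$ in $C^2_{\rm loc}$;*
3. *for every $\beta>0$,*
$$\int_H|F|\,s\,e^{-(1+\beta)|x-de|}\,dx\le C_\beta/d.\tag{12}$$

*Proof.* **Step 1: the caps are thin.** Let $e$ be any unit vector, and let $x_1$ maximize $x\cdot e$ on $K$. We claim that
$$(x_1\cdot e-d)\sqrt{a(x_1)}\le C.\tag{13}$$
Otherwise, by (11), a profile $w$ at $x_1$ satisfies $\partial_ew\le0$ on $K_w$, and $K_w\subset\{x\cdot e\le0\}$. Then $(\partial_ew)_+$ is a bounded subsolution of $-\Delta+\frac12$, so it vanishes. The inclusion rules out $\partial_ew\equiv0$. Hence $\partial_ew<0$, contrary to Lemma 1(a).

Let $R=\max_K|x|\ge d$. By (13), $R-d\le C/(1+\varepsilon R)$, which proves the first assertion. From now on assume $d\to\infty$. For $x\in K$ with $x\cdot e\ge d$,
$$|x-de|^2\le R^2-d^2\le C\min\{d,1/\varepsilon\}.\tag{14}$$

**Step 2: a contact point.** The inequality in (11) fails for some $(e_k,t_k,x_k)$ with $t_k\uparrow d$. By compactness we obtain $e$ and $x_0\in K\cap\overline H$ such that $F/s$, extended continuously to $\partial H$, is nonpositive at $x_0$. Rotate so that $e=e_N$.

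Put $\mu=a(de)$, and let $x_0'$ be the projection of $x_0$ on $\partial H$. By (14), $a/\mu\to1$ on $K\cap\overline H$. Hence $|x_0-x_0'|\le C/\sqrt\mu$ by (13).

In case (A) put $\rho=\varepsilon^{-3/4}$. In case (B) put $\rho=c_0/\varepsilon$, with $c_0$ chosen so that $B_\rho\subset D$. Let $O=D\cap H\cap B_\rho(de)$. If $x=x'+(d+s)e\in O$ with $x'\perp e$, then $\sigma x$ lies between $x$ and $x'-se\in B_\rho$. So $\sigma x\in D$, and in $O$
$$AF=kF+\mathcal S,\qquad0\le k\le C\mu,\qquad\mathcal S=(a-a\circ\sigma)\,u\circ\sigma.\tag{15}$$

In case (B), $\mathcal S=0$. In case (A), put $g(t)=a(x'+te)$. By convexity $g(t+s)-g(t-s)$ is nondecreasing in $t$. Averaging over $0<t<d$ gives
$$a(x)-a(\sigma x)\ge\frac1d\int_{-s}^s\big(g(d+t)-g(t)\big)dt\ge\frac{2s}d\big((1-o(1))\mu-1\big).\tag{16}$$

Where $F<0$, we are outside $K$ by (11), so $k\le\kappa a/2$ and $-\Delta F+\frac\mu4F\ge\mathcal S$. Also $F\ge0$ on $\partial H$ and on $\partial D$. Therefore, if $\mathcal S\ge-\eta s$ in $O$ with $\eta\ge0$, the maximum principle gives
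$$F\ge-4\eta s-C\mu^{1/(p-1)}e^{-c\rho\sqrt\mu}\quad\text{in }O\cap B_{\rho/2}(de).\tag{17}$$

**Step 3: $\mu\to1$.** Suppose $\mu\ge1+c$, so that we are in case (A). Then (16) gives $\mathcal S\ge c\mu\,(s/d)\,u\circ\sigma$, and (17) holds with $\eta=0$. Rescale around $x_0'$ as in the definition of a profile and apply Lemma 2. We get
$$\frac1{d\sqrt\mu}\le Ce^{-c\rho\sqrt\mu}.$$
This is impossible, since $d\le C\sqrt\mu/\varepsilon$.

Thus $\mu\to1$, $d\le C/\varepsilon$ and $u\le C$. By (16), inequality (17) holds with $\eta=o(1/d)$. By (15),
$$-\Delta F+2F\ge\tfrac12F_+-CF_--\mathcal S_-.$$
So for every fixed $T$, Lemma 2 gives
$$\int_{H\cap B_T(x_0')}|F|\,s=o(1/d).\tag{18}$$
In case (B) this integral is even $O(e^{-c/\varepsilon})$.

**Step 4: tilting the plane.** Let $w=\lim u(x_0'+\cdot)$. By (18), $w$ is even in $x_N$, so $K_w$ meets $\{x_N>0\}$. By (13), $K_w\subset\{x_N\le C\}$.

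Fix a ball $B\Subset K_w\cap\{x_N>0\}$. For a unit vector $\xi\perp e$, put $e_\theta=e\cos\theta+\xi\sin\theta$. Let $x\in x_0'+B$ and $|\theta|\le1/d$. By (14), $|x\cdot\xi|\le C\sqrt d$. Hence $x\in K$, $x\cdot e_\theta>d$, and
$$\sigma_{e_\theta,d}\,x=\sigma x-2\theta\big((x\cdot\xi)e+s\xi\big)+O(d\theta^2).$$
So (11) gives
$$0\le F(x)-2\theta\,\mathcal R(x)+Cd\theta^2,\qquad\mathcal R(x)=(x\cdot\xi)\,\partial_eu(\sigma x)+s\,\partial_\xi u(\sigma x).$$
Integrate over $x_0'+B$, take $\theta=\pm t/d$, and use (18). Letting $\varepsilon\to0$ and then $t\to0$, we obtain, uniformly in $\xi$,
$$\int_{x_0'+B}\mathcal R\to0.$$

Suppose $|x_0'-de|\to\infty$. Take $\xi$ parallel to $x_0'-de$ and divide by $|x_0'-de|$. Since $B$ is arbitrary, $\partial_Nw$ vanishes on an open set, hence everywhere by analyticity. This contradicts $\emptyset\ne K_w\subset\{x_N\le C\}$.

So $x_0'-de$ is bounded, and we recentre $w$ at $de$. Now $x_j\partial_Nw-x_N\partial_jw$ vanishes on an open set, hence everywhere, for all $j<N$. These vector fields generate all rotations, so $w$ is radial. Then $K_w$ is bounded, and $w$ decays by the maximum principle. By (F1), $w=U$. This proves assertion 2.

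**Step 5: distance to the boundary in case (B).** Let $s_0>0$ be defined by $(d+s_0)e\in\partial D$. By Lemma 1, $s_0\to\infty$. The domain contains the interior of the convex hull of this point and $B_\rho$. Hence
$$\operatorname{dist}((d+s)e,\partial D)\ge c(s_0-s)\qquad\text{for }-d\le s<s_0.$$
It therefore suffices to rule out $\varepsilon s_0\to0$.

Suppose $\varepsilon s_0\to0$. For $0<s<s_0$, Harnack's inequality gives $u((d-s)e)\ge e^{-Cs_0}$, while $u((d+s)e)\le C(s_0-s)$. Choose $s=s_0-e^{-C's_0}$ with $C'$ large. Then $F((d+s)e)\ge\frac12e^{-Cs_0}$.

On the other hand, this point is joined to $(d+2)e$ by a Harnack chain of $O(s_0)$ balls in $O\cap B_{\rho/2}(de)$. By (15) and (17), the function $F+Ce^{-c/\varepsilon}$ is nonnegative there and solves a linear equation with bounded coefficients and source $O(e^{-c/\varepsilon})$. Starting from the exponential form of (18), we get $F((d+s)e)\le e^{C''s_0-c/\varepsilon}$. This is a contradiction, and assertion 1 follows.

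**Step 6: the weighted bound.** Put $\ell=\varepsilon^{-2/3}$. On $H\cap B_{2\ell}(de)$ we have $a\to1$, and both $F$ and $AF$ are at least $-C(1+s)/d$. Let
$$g=s\exp\big(-(1+\beta)\sqrt{1+|x-de|^2}\big).$$
On the same set $|Ag|\le Cg$, and $Ag\le-\beta g$ outside a fixed ball.

Test the inequality for $AF$ with $g$, cut off between radii $\ell$ and $2\ell$, and use (18) on the fixed ball. This gives $\int_{H\cap B_\ell(de)}|F|g\le C/d+Ce^{-\ell}$. The rest of $H$ contributes $O(e^{-\ell})$, so (12) holds. ∎

## 5. The outermost spike is pulled inward

**Proposition 6.** *If $\operatorname{diam}K\to\infty$, then along a subsequence there are points $z\in\mathcal Z$ with $z\cdot\Phi(z)<0$.*

The rest of the solution acts on the spike with some strength $\tau$, but this action may be almost tangential. We show that its inward component is much larger than $\tau/d$, while all errors are $O(\tau/d)$.

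*Proof.* We have $d\to\infty$, so Proposition 5 applies. In particular $\varepsilon\le C/d$.

**Step 1: decomposition.** Near $de$, the map $z\mapsto\int u\nabla\zeta_z$ is $C^1$-close to a map that vanishes at $de$ with derivative a nonzero multiple of the identity. So it has a zero $z=de+o(1)\in\mathcal Z$.

Let $y$ be the projection of $z$ on $\partial H$. By (12), $\int u\,\partial_e\zeta_y=-\int_HF\,\partial_e\zeta_y=O(1/d)$. Hence
$$|z-y|\le C/d,\qquad d\le\lambda:=|y|\le d+C/d,\qquad z/|z|=e+O(1/d).$$
Put
$$r=|x-y|,\quad W=U_{a(z)}(\cdot-y),\quad v=v_z,\quad\gamma=\gamma_z,\quad\phi=u-v.$$
By (6), (F1) and $a(z)\to1$,
$$|v-W|\le\frac Cde^{-(1-\kappa)r},\qquad W^{b-1}e^{-(1-2\kappa)r}\le Ce^{-br/2}.\tag{19}$$

Fix $T\ge2$ such that $pv^{p-1}\le\kappa$ for $r\ge T$, and let $\tau=\max_{r\le T}|\phi|$. Then $\tau\to0$. We have
$$A\phi=u^p-v^p-\gamma\cdot\nabla\zeta_z\ge pv^{p-1}\phi-\gamma\cdot\nabla\zeta_z.$$
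Testing the equation with $\nabla\zeta_z$, and applying (3) for $r>T$, gives
$$|\gamma|\le C\tau,\qquad\phi_-\le C\tau e^{-(1-\kappa)r}.\tag{20}$$
So for a large constant $C_1$, the bounded function $P=\phi+C_1\tau e^{-(1-\kappa)r}$ satisfies
$$P\ge|\phi|,\qquad AP\ge0,\qquad P(y)\le C\tau.$$

There are points of $K$ whose distance from $y$ tends to infinity and is at most $C/\varepsilon$. Near them $P\ge c$. By convexity, the segments joining them to $y$ stay far from $\partial D$. The weak Harnack inequality along these segments gives
$$\tau\ge e^{-C/\varepsilon}.\tag{21}$$

Let $n(t,W)=(W+t)_+^p-W^p-pW^{p-1}t\ge0$. It is increasing in $t\ge0$. For bounded $t$ and bounded $W,W_1>0$, differentiation gives
$$n\le C|t|^{1+b},\quad|\partial_tn|\le C|t|\max(W,|t|)^{b-1},\quad|n(t,W)-n(t,W_1)|\le C|t||W^b-W_1^b|.\tag{22}$$
Put $\mathcal N=n(\phi_+,W)$ and $\mathcal M=n(-\phi_-,W)$. By (19) and (22),
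$$A\phi=pW^{p-1}\phi+\mathcal N+\mathcal M+\mathcal E-\gamma\cdot\nabla\zeta_z,\qquad|\mathcal E|\le\frac Cde^{-br/2}P.\tag{23}$$
Finally, put $\psi=G\mathcal N\ge0$.

**Step 2: estimates relative to $\tau$.** Recall $\ell=\varepsilon^{-2/3}$, so that $a\to1$ uniformly on $B_\ell(y)\subset D$. By the mean value inequality for supersolutions, the mean of $P$ over $\partial B_r(y)$ is at most $P(y)e^{(1+o(1))r}$ for $r\le\ell$. Hence
$$\int_{r<\ell}e^{-(1+\beta)r}P\le C_\beta\tau\qquad(\beta>0).\tag{24}$$

Let $f_0=\mathbf 1_{r<\ell}\,e^{-(1+b/2)r}$ and $\Gamma=Gf_0$. By (3), $\Gamma\le Ce^{-r}$. If $\Lambda$ is concave and increasing on $[0,\sup P]$ with $\Lambda(0)=0$, then
$$A\Lambda(P)\ge\Lambda(P)-P\Lambda'(P)\ge0.$$
By comparison and the symmetry of $G$,
$$\int\big(\Lambda(P)-P\Lambda'(P)\big)\Gamma\le\int f_0\,\Lambda(P).$$

We make two choices of $\Lambda$. With $\Lambda(t)=t-ct^{1+b/2}$ we get $\int P^{1+b/2}\Gamma\le C\tau$. With $\Lambda(t)=t^{1-\varepsilon}$, Hölder's inequality and (21) give $\int P\Gamma\le C\tau^{1-\varepsilon}/\varepsilon\le C\tau/\varepsilon$.

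Set $J=P^{1+b/2}+e^{-br/2}P$. Together with (24), these bounds give
$$\int_{r>\ell}e^{-br/2}P\,\Gamma\le\frac{C\tau}d,\qquad\int J\,\Gamma\le C\tau.\tag{25}$$

**Step 3: the balance of forces.** On $\Sigma=D\setminus\overline{B_\lambda}$ write
$$t=|x|-\lambda,\qquad q=\lambda/|x|,\qquad x^*=q^2x\in D,\qquad\psi^*(x)=q^{N-2}\psi(x^*).$$
Since $|y|=\lambda$, we have $|x^*-y|=qr$, $t\le r$ and $r-qr\le r^2/d$.

We have $\partial_eW^p=-s\,\omega(r)$, where $\omega>0$ and $\omega+|\omega'|\le Ce^{-pr}$. For $x\in\Sigma$ with $r<\sqrt d$, define
$$f(x)=-t\,\omega(r),\qquad f(x^*)=-q^{-N-2}f(x),$$
and let $f=0$ elsewhere. For $r<\sqrt d$ we have $|x|-\lambda=s+O((1+r^2)/d)$. It follows that
$$|f-\partial_eW^p|\le\frac Cde^{-(1+b/2)r},\qquad|f|\le Cf_0.$$
A change of variables gives
$$\int\psi f=\int_\Sigma(\psi^*-\psi)|f|.\tag{26}$$

Let $Z=Gf$. Then $|Z|\le C\Gamma$, and $|Z-\partial_eW|\le\frac Cde^{-(1-\kappa)r}$ by (3). Testing (23) with $Z$ gives
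$$\int(\gamma\cdot\nabla\zeta_z)Z=\int\psi f+\int(pW^{p-1}Z-f)\phi+\int\mathcal EZ+\int\mathcal MZ.$$
The left side is $m\,\gamma\cdot e+O(\tau/d)$. The second and third terms on the right are $O(\tau/d)$, by (23), (24) and (25).

For the last term, (19), (20) and (22) give $\mathcal M\le C\tau^2e^{-r}$. Since $W\circ\sigma=W$, they also give
$$|\mathcal M\circ\sigma-\mathcal M|\le C\tau e^{-br/2}\big(|F|+1/d\big)\qquad(r<\ell).$$
Replace $Z$ by $\mathbf 1_{r<\ell}\,\partial_eW$, at a cost $O(\tau/d)$. This function is odd under $\sigma$ and bounded by $C|s|e^{-r}$. So (12) shows that the last term is also $O(\tau/d)$. With (26), we conclude that
$$m\,\gamma\cdot e=\int_\Sigma(\psi^*-\psi)|f|+O(\tau/d).\tag{27}$$

**Step 4: comparison under inversion.** Put $a^*(x)=q^4a(x^*)$. Convexity and $a(0)\le2$ give $a(x^*)\le(2-q^2)a(x)$. Hence $a^*\le q^2a$, and
$$a-a^*\ge1-q\quad\text{on }\Sigma.\tag{28}$$
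Also $u\le Ce^{-t/2}$ on $\Sigma$, by (3) and $K\subset B_{d+C}$.

We first show that $u^*=q^{N-2}u(x^*)$ satisfies
$$u\le u^*+\frac Cdu^{1-\kappa}\quad\text{on }\Sigma.\tag{29}$$
For $x\in K\cap\Sigma$, apply (11) to the plane with normal $x/|x|$ at distance $d$ from the origin. The reflected point is within $C/d$ of $x^*$, and $u(x)\ge c$. So (29) holds on $K\cap\Sigma$.

The Kelvin transform satisfies $(-\Delta+a^*)u^*=q^{N+2-p(N-2)}(u^*)^p$. On $\{u>u^*\}\setminus K$ it follows that
$$\big(A-\tfrac\kappa2a\big)(u-u^*)\le\frac{Ct}du^p\le\frac Cdu,\qquad\big(A-\tfrac\kappa2a\big)u^{1-\kappa}\ge\tfrac\kappa2u^{1-\kappa}.$$
The maximum principle now proves (29).

Next we show that
$$\mathcal N(x)-q^{N+2}\mathcal N(x^*)\le\frac CdJ(x)\quad\text{on }\Sigma.\tag{30}$$
By (22) and $\phi_+\le u$, we have $\mathcal N\le Ce^{-bt/4}P^{1+b/2}$. This proves (30) when $t\ge\kappa\lambda$. It also gives $(1-q^{N+2})\mathcal N\le CJ/d$ on all of $\Sigma$. It remains to bound $\mathcal N(x)-\mathcal N(x^*)$ when $t\le\kappa\lambda$.

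In that range $q\ge1-\kappa$. So (19) and $r-qr\le r^2/d$ give
$$|v(x^*)-v(x)|\le\frac Cde^{-(1-2\kappa)r},\qquad|W(x^*)^b-W(x)^b|\le\frac Cde^{-br/2}.$$
Put $\phi_0=\min\{\phi_+(x),\phi_+(x^*)\}$. By (29),
$$\phi_+(x)-\phi_0\le\frac Cd\big(\phi_+(x)^{1-\kappa}+e^{-(1-2\kappa)r}\big).$$
Since $\mathcal N(x^*)\ge n(\phi_0,W(x^*))$, (22) and (19) yield
$$\mathcal N(x)-\mathcal N(x^*)\le\frac Cd\big(\phi_+^{1+b-\kappa}+e^{-br/2}\phi_+\big)\le\frac CdJ.$$
This proves (30).

Now set $\Theta=\psi^*-\psi+\frac CdGJ$, with the constant from (30). We have $(-\Delta+a^*)\psi^*=q^{N+2}\mathcal N(x^*)$. So (28), (30) and the maximum principle give
$$A\Theta\ge(1-q)\psi^*,\qquad\Theta\ge0\qquad\text{on }\Sigma.\tag{31}$$
By (25) we have $\int f_0\,GJ\le C\tau$. Hence (27) becomes
$$m\,\gamma\cdot e=\int_\Sigma|f|\,\Theta+O(\tau/d).\tag{32}$$

**Step 5: the main term dominates.** Move the origin to $y$. Then $\Sigma$ converges locally to $H=\{x_N>0\}$.

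By (24), (25) and interior estimates,
$$\phi/\tau\to\phi_\infty,\qquad\psi/\tau\to\psi_\infty\ge0$$
locally uniformly, and $\gamma/\tau\to\gamma_\infty$. Moreover $\phi_\infty\ne0$ and $\int\phi_\infty\nabla\zeta=0$. Since $\mathcal N/\tau\to0$ locally, $\Delta\psi_\infty=\psi_\infty$.

We claim that $\psi_\infty>0$. Test (23) with $G\xi$, where $\xi\in C_c^\infty$. We have $|G\xi|\le C\Gamma$ and $W^{p-1}\le Ce^{-br}$, so (25) controls the tails. In the limit,
$$\phi_\infty=\psi_\infty+(1-\Delta)^{-1}\big(pU^{p-1}\phi_\infty-\gamma_\infty\cdot\nabla\zeta\big).$$
Suppose $\psi_\infty=0$. By (24), $\phi_\infty\in L^1(e^{-(1+b/2)r}dx)$. Multiplication by $U^{p-1}$ lowers the exponent in the weight by $b$, and $(1-\Delta)^{-1}$ preserves $L^1(e^{-\vartheta r}dx)$ for $0\le\vartheta<1$. After finitely many steps, $\phi_\infty\in L^1$. Then $\phi_\infty=0$ by (4), a contradiction. The claim follows from the strong maximum principle.

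Dividing $\Theta\ge0$ by $\tau$ gives $\psi_\infty\circ\sigma\ge\psi_\infty$ on $H$. Also $\frac d\tau(1-q)\psi^*\to x_N\,\psi_\infty\circ\sigma$ locally uniformly in $H$.

Using (31), compare $\frac d\tau\Theta$ with the solutions of the corresponding Dirichlet problems on bounded subdomains that exhaust $H$. On $H$, the Dirichlet solution of $(1-\Delta)g=|\partial_NU^p|$ is $g=|\partial_NU|$. Monotone convergence therefore gives
$$\liminf\frac d\tau\int_\Sigma|f|\Theta\ \ge\int_Hx_N\,(\psi_\infty\circ\sigma)\,|\partial_NU|\ \ge\frac12\int_{\mathbb R^N}x_N^2\,\frac{|U'(r)|}r\,\psi_\infty.$$

The last integral is infinite. Indeed, by Harnack's inequality on unit cubes, it is at least $c\int_{r>2}r^{-1}|U'|\psi_\infty$. Since $\Delta\psi_\infty=\psi_\infty>0$, the spherical means of $\psi_\infty$ are comparable to $r^{-(N-1)/2}e^r$. By (F1), the integral is at least $c\int_2^\infty dr/r=\infty$.

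By (32), $(d/\tau)\,\gamma\cdot e\to+\infty$. Finally, (7) and (20) give, in the coordinates of Step 1,
$$\frac z{|z|}\cdot\Phi(z)=-m\,\gamma\cdot e+O(\tau/d)<0.\qquad∎$$

## 6. Proof of the Theorem

**Solutions with $\operatorname{diam}K$ bounded.** By Proposition 5, $K$ stays within bounded distance of an admissible point. This point is $o$ if $d$ is bounded, and $de$ otherwise. By (3), $u$ decays exponentially away from it, uniformly in $\varepsilon$. By (F1), $u$ is uniformly close to a translate of $U$.

Choose $z$ near the centre of this translate with $\int u\nabla\zeta_z=0$, as in §5. The uniqueness in Lemma 3 gives
$$u=v_z,\qquad\gamma_z=0,\qquad\Phi(z)=0,\qquad z\text{ admissible}.\tag{33}$$

**A reference solution.** Minimize $\int(|\nabla u|^2+au^2)$ subject to $\|u\|_{p+1}=1$. The relevant embedding is compact in both cases, so we obtain a least-energy solution $u_*$ of (2). Testing with a truncation of $U$ at an admissible point gives
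$$\limsup\int u_*^{p+1}\le\int U^{p+1}.$$
Since $\frac{p+1}{p-1}>\frac N2$ and $a\ge1$, the rescaling that defines a profile does not increase this integral. So every profile of $u_*$ lies in $L^{p+1}$, and is a translate of $U$ by (F1). Two points of $K$ at diverging distance would contribute at least $2\int U^{p+1}$. Hence $\operatorname{diam}K$ is bounded, and $u_*=v_{z_*}$ as in (33).

For a unit vector $e$, the function $t\mapsto e\cdot\Phi(z_*+te)$ vanishes at $0$. By Proposition 4, its derivative is positive at each of its zeros. Since $\mathcal Z$ is convex,
$$(z-z_*)\cdot\Phi(z)>0\qquad\text{for all }z\in\mathcal Z\setminus\{z_*\}.\tag{34}$$

**Uniqueness.** Suppose there are solutions $u\ne u_*$ along a sequence $\varepsilon\to0$. Apply §§4–5 to $u$ with $o=z_*$. If $\operatorname{diam}K\to\infty$, Proposition 6 contradicts (34). If $\operatorname{diam}K$ is bounded, (33) and (34) give $z=z_*$, so $u=u_*$. This is again a contradiction.

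**Nondegeneracy.** Let $\xi\in C_0(D)$ solve $A\xi=pu_*^{p-1}\xi$. At $z=z_*$, the matrix
$$\int(\partial_{z_j}v_z)\,\partial_i\zeta_z=\int v_z\,\partial_{ij}\zeta_z=-m\delta_{ij}+O(\varepsilon)$$
is invertible. So there is $\eta\in\mathbb R^N$ such that $\xi-\eta\cdot\nabla_zv_z$ is orthogonal to $\nabla\zeta_z$.

Since $\gamma_{z_*}=0$, the invertibility in Lemma 3 gives $\xi=\eta\cdot\nabla_zv_z$ and $(\eta\cdot\nabla_z)\gamma_z=0$. Hence $(\eta\cdot\nabla)\Phi(z_*)=0$. Proposition 4 forces $\eta=0$, so $\xi=0$.

Finally, $u_*$ has Morse index one because it is a least-energy solution. ∎

## References

1. A. Ambrosetti, A. Malchiodi, W.-M. Ni, *Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres, I*, Comm. Math. Phys. 235 (2003).
2. D. Bartolucci, P. Cosentino, R. Dutta, P.-D. Thizy, *Uniqueness of positive solutions of the planar Lane–Emden equation on bounded convex domains*, arXiv:2612.01713.
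3. N. Beuvin, A. Farina, B. Sciunzi, *Monotonicity for solutions to semilinear problems in epigraphs*, arXiv:2502.04805.
4. L. Brasco, R. Magnanini, P. Salani, *The location of the hot spot in a grounded convex conductor*, Indiana Univ. Math. J. 60 (2011).
5. D. Cao, H.-P. Heinz, *Uniqueness of positive multi-lump bound states of nonlinear Schrödinger equations*, Math. Z. 243 (2003).
6. D. Cao, S. Li, P. Luo, *Uniqueness of positive bound states with multi-bump for nonlinear Schrödinger equations*, arXiv:1504.06144.
7. H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, *Uniqueness of positive solutions of the Lane–Emden equation in smooth convex planar domains*, arXiv:2611.39692.
8. E. N. Dancer, *The effect of domain shape on the number of positive solutions of certain nonlinear equations*, J. Differential Equations 74 (1988).
9. E. N. Dancer, *On the uniqueness of the positive solution of a singularly perturbed problem*, Rocky Mountain J. Math. 25 (1995).
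10. F. De Marchis, I. Ianni, A. Saldaña, *Asymptotic analysis and uniqueness of positive solutions to slightly subcritical fractional problems in symmetric domains*, arXiv:2611.28503.
11. B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).
12. B. Gidas, J. Spruck, *Global and local behavior of positive solutions of nonlinear elliptic equations*, Comm. Pure Appl. Math. 34 (1981).
13. M. Grossi, *On the number of single-peak solutions of the nonlinear Schrödinger equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 19 (2002).
14. X. Kang, J. Wei, *On interacting bumps of semi-classical states of nonlinear Schrödinger equations*, Adv. Differential Equations 5 (2000).
15. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989). For the kernel, see also W.-M. Ni, I. Takagi, Duke Math. J. 70 (1993).
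16. Y. Y. Li, M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995).
17. P. Luo, K. Pan, S. Peng, Y. Zhou, *Local uniqueness of concentrated solutions and some applications on nonlinear Schrödinger equations with very degenerate potentials*, J. Funct. Anal. 284 (2023).
18. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
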